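\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand\P{\mathbb P}
\newcommand\E{\operatorname{\mathbf E}}
\newcommand\Var{\operatorname{\mathbf{Var}}}
\newcommand\Bi{\operatorname{Bi}}
\newcommand\bX{\overline X}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Partial Fillup and Search Time in LC Tries:\\[4pt] A Short Proof}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $\alpha$-fillup level of a trie is the deepest level at which at least a
fraction $\alpha$ of all possible nodes are internal. Janson and Szpankowski
showed that for $n$ strings from a binary memoryless source this level is
concentrated on two consecutive integers, which they located up to $O(1)$.
They deduced that for a biased source the typical search time in the
associated level-compressed trie is asymptotic to a constant times
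$\log\log n$. We give short proofs of both results, without Poissonization,
local limit estimates or large deviation bounds. The expected fraction of
internal nodes is written exactly in terms of a shifted random walk, and
consecutive levels are separated by comparing three binomial probabilities.
For the search time we obtain somewhat more: the error term is bounded in
probability.
\end{abstract}

\section{Introduction}

A {\it trie} stores a set of binary strings in a tree whose internal nodes are
the prefixes shared by two or more of the strings. Near the root such a tree is
usually complete, and a search can read several bits at once. This is the idea
of the {\it level-compressed trie} (LC trie) of Andersson and Nilsson
\cite{an93}, where the complete top levels are merged into one node and the
subtries are treated in the same way. In their work on IP address lookup,
Nilsson and Karlsson \cite{nk99} found it profitable to merge partly filled
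levels as well. Merging every level that is filled to a fraction at least
$\alpha$ gives the {\it $\alpha$-LC trie}. The last level merged into the root
is the {\it $\alpha$-fillup level} $F_n(\alpha)$, and the search time is
measured by the depth $D_n(\alpha)$ of a typical string.

Suppose that the $n$ strings have independent bits, equal to 1 with probability
$p$ and to 0 with probability $q=1-p$. We use natural logarithms and put
\[
h=-p\ln p-q\ln q,\qquad b=\ln\frac1{\sqrt{pq}},\qquad
\sigma=\tfrac12|\ln(p/q)|.
\]
For $\alpha=1$, Pittel \cite{pittel85} showed that the fillup level is
asymptotic to $\ln n/\ln(1/p_{\min})$, where $p_{\min}=\min(p,q)$; see Knessl
and Szpankowski \cite{ks04} for its distribution. Devroye and Szpankowski
\cite{ds05} found the corresponding depth, which has order $\ln\ln n$ when
$p\ne1/2$. The case $0<\alpha<1$ was settled by Janson and Szpankowski
\cite{js07}. They proved that $F_n(\alpha)$ is concentrated on two values near
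$b^{-1}\ln n$, and that for $p\neq1/2$
\begin{equation}\label{js}
\frac{D_n(\alpha)}{\ln\ln n}\to\frac1{-\ln(1-h/b)}
\qquad\text{in probability}.
\end{equation}
The transition of the expected profile at level $b^{-1}\ln n$ has also been
studied by complex analysis; see Nicod\`eme \cite{nicodeme} and Park, Hwang,
Nicod\`eme and Szpankowski \cite{phns}.

In this paper we reprove the theorems of \cite{js07}. We keep the outline of
that paper: the filled fraction of level $k$ is close to its mean, the
Berry--Esseen theorem tells where the mean crosses $\alpha$, and nodes holding
exactly two strings make the mean drop from one level to the next. In
\cite{js07} these steps are carried out for a Poisson number of strings. The
mean is estimated as a binomial sum, a drop of order $k^{-1/2}$ is derived from
the local limit theorem, and a further estimate of the derivative in the
Poisson parameter leads back to fixed $n$.

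Three observations remove this work. First, the nodes of a level are negatively
correlated, a standard fact about multinomial counts \cite{jp83}, so we can keep
$n$ fixed. Second, the mean is {\it exactly} the distribution function of a
random walk plus an independent shift of bounded mean size. Here we adapt a
device that Janson \cite[Section 3]{janson12} used for the depth in ordinary
tries. Third, the true size of the drop is irrelevant. The fluctuations are of
order at most $2^{-k/2}$, so a drop of order $2^{-k/5}$ suffices, and for every
$p$ this follows from the weak law of large numbers. For the depth we use the
same recursion as \cite{js07}, but replace the large deviation estimates and
the iteration in stages by one first moment bound and a geometric series.

Section~\ref{Smain} states the results. Section~\ref{Snode} turns the three
observations into lemmas, and Sections~\ref{ST1} and~\ref{ST2} treat the fillup
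level and the depth.

\section{Main Results}\label{Smain}

Fix $0<\alpha<1$ and $0<p<1$; all constants may depend on these two numbers.
Let $\xi_1,\dots,\xi_n$, $n\ge2$, be independent infinite strings from the
source above. The possible nodes at level $k$ are the words $r\in\{0,1\}^k$.
Write $P(r)$ for the probability that $\xi_1$ has prefix $r$, and
$N_r\sim\Bi(n,P(r))$ for the number of strings with this prefix. The node $r$
is {\it filled} if $N_r\ge2$. Let $X_k$ count the filled nodes at level $k$,
and put
\[
\bX_k=2^{-k}X_k,\qquad F_n(\alpha)=\max\{k:\bX_k\ge\alpha\}.
\]
The parent of a filled node is filled, so $\bX_k$ is nonincreasing in $k$.
Also $\bX_0=1$ and $\bX_k\le n2^{-k}$.

Our first result is the main theorem of \cite{js07}, with a rate added. As
usual, $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{T1}
There are integers
\begin{equation}\label{kn}
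k_n=\frac{\ln n}{b}-\frac{\sigma}{b^{3/2}}\,\Phi^{-1}(\alpha)\sqrt{\ln n}+O(1)
\end{equation}
and a constant $c>0$ such that
\[
\P\bigl(F_n(\alpha)\in\{k_n,k_n+1\}\bigr)=1-O(n^{-c}).
\]
If $p\ne1/2$, then also $\E\bX_{k_n}=\alpha+O(1/\sqrt{\ln n})$.
\end{theorem}

The root of the $\alpha$-LC trie sorts the strings into groups according to
their first $F_n(\alpha)+1$ bits. These bits are deleted, and the construction
is repeated within each group of two or more strings. Let $D_n(\alpha)$ be the
number of rounds until $\xi_1$ is alone in its group, with $D_1(\alpha)=0$. By
symmetry, the depth of a uniformly chosen string has the same distribution. Our
second result sharpens \eqref{js}, which is Theorem~3 in the arXiv version of
\cite{js07}.

\begin{theorem}\label{T2}
If $p\ne1/2$, then
\[
D_n(\alpha)=\frac{\ln\ln n}{-\ln(1-h/b)}+O_p(1),
\]
where $O_p(1)$ denotes a term bounded in probability as $n\to\infty$.
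\end{theorem}

\section{Sampling a Node}\label{Snode}

We begin by reducing the problem to a study of the means $x_k:=\E\bX_k$. Let
$\eps_k:=2^{-k/3}$. Throughout this section $n\ge2$ and $k\ge1$ are arbitrary.

\begin{lemma}\label{L1}
$\P(|\bX_k-x_k|\ge\eps_k)\le\eps_k$.
\end{lemma}

\begin{proof}
Let $r\ne s$ be nodes at level $k$. Given $N_r=j$, the count $N_s$ has
distribution $\Bi\bigl(n-j,P(s)/(1-P(r))\bigr)$, so $\P(N_s\ge2\mid N_r=j)$ is
nonincreasing in $j$. The indicators of $N_r\ge2$ and $N_s\ge2$ therefore have
covariance at most 0. Hence $\Var X_k\le2^k$, that is,
$\Var\bX_k\le\eps_k^3$. Now apply Chebyshev's inequality.
\end{proof}

Let $U_k$ be a uniformly random word in $\{0,1\}^k$, independent of the
strings. Then
\[
x_k=\P(N_{U_k}\ge2),
\]
and $S_k:=-\ln P(U_k)$ is a sum of $k$ independent steps, each equal to
$b\pm\sigma$ with a fair random sign. For $p\ne1/2$, the Berry--Esseen theorem
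\cite[Theorem XVI.5.1]{feller} applied to these signs states that
\begin{equation}\label{be}
\Bigl|\P(S_k\le t)-\Phi\Bigl(\frac{t-bk}{\sigma\sqrt k}\Bigr)\Bigr|
\le\frac3{\sqrt k}\qquad\text{for all real }t.
\end{equation}
This is the only result beyond elementary probability that we use.

\begin{lemma}\label{L2}
There is a random variable $T=T_n$, independent of the $S_k$, such that
$\E|T|\le3$ and
\begin{equation}\label{exact}
x_k=\P(S_k+T\le\ln n).
\end{equation}
Consequently, if $p\ne1/2$, then uniformly in $n$,
\begin{equation}\label{normal}
x_k=\Phi(u_k)+O(k^{-1/2}),\qquad\text{where }
u_k:=\frac{\ln n-bk}{\sigma\sqrt k}.
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ independent uniform points in $[0,1]$, independent of everything else,
and let $V$ be the second smallest. Then $\P(\Bi(n,t)\ge2)=\P(V\le t)$, so
$x_k=\P(V\le e^{-S_k})$. This is \eqref{exact} with $T:=\ln(nV)$. The density
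of $V$ is $n(n-1)v(1-v)^{n-2}$, which gives $\E V=2/(n+1)$ and $\E V^{-1}=n$.
Thus $\E|T|\le3$, because
\begin{equation}\label{log}
|\ln y|\le y+y^{-1}\qquad(y>0).
\end{equation}
For \eqref{normal}, condition on $T$ and use \eqref{be} with $t=\ln n-T$. Since
$0\le\Phi'\le1$, this gives $|x_k-\Phi(u_k)|\le(3+\E|T|/\sigma)/\sqrt k$.
\end{proof}

The last lemma says that the mean must drop if many nodes are unfilled and few
nodes have very small probability.

\begin{lemma}\label{L3}
For $0<\delta\le1$,
\[
x_k-x_{k+1}\ge\frac{\delta^2}{16}
\Bigl(1-x_k-\P\bigl(S_k>\ln(n/\delta)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
A node holding exactly two strings is filled but has at most one filled child.
Hence $X_{k+1}\le2X_k-\#\{r\in\{0,1\}^k:N_r=2\}$, and so
\[
x_k-x_{k+1}\ge\tfrac12\P(N_{U_k}=2).
\]
If $N\sim\Bi(n,t)$ and $nt\ge\delta$, then
\[
\P(N=1)\ge nt\,\P(N=0)\ge\delta\,\P(N=0),
\]
\[
\P(N=2)\ge\frac{(n-1)t}2\,\P(N=1)\ge\frac\delta4\,\P(N=1),
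\]
and therefore $\P(N=2)\ge\frac18\delta^2\,\P(N\le1)$. Applying this
conditionally on $U_k$, we get
\[
\P(N_{U_k}=2)\ge\tfrac18\delta^2\,
\P\bigl(N_{U_k}\le1,\ S_k\le\ln(n/\delta)\bigr).
\]
The lemma follows since $\P(N_{U_k}\le1)=1-x_k$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{ST1}

We may assume that $n$ is large. Define
\[
k_n:=\max\{k:x_k\ge\alpha+\eps_k\}.
\]
We have $x_k\le n2^{-k}$, while $x_k\to1$ for each fixed $k$ as $n\to\infty$.
So $k_n$ exists and tends to infinity. Writing $k=k_n$, we have
\begin{equation}\label{cross}
x_k\ge\alpha+\eps_k,\qquad x_{k+1}<\alpha+\eps_{k+1}.
\end{equation}

We first locate $k$ by showing that, with $z:=\Phi^{-1}(\alpha)$,
\begin{equation}\label{loc}
\ln n=bk+\sigma z\sqrt k+O(1).
\end{equation}
Suppose that $p\ne1/2$. Since $\Phi^{-1}$ is increasing, and Lipschitz near
$\alpha$, \eqref{cross} and \eqref{normal} give $u_k\ge z-O(k^{-1/2})$ and
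$u_{k+1}\le z+O(k^{-1/2})$. Multiplied by $\sigma\sqrt k$ and
$\sigma\sqrt{k+1}$ respectively, these are the lower and upper bounds in
\eqref{loc}. If $p=1/2$, then $\sigma=0$ and $S_k=bk$. In this case
\eqref{cross} and \eqref{exact} show that $t:=\ln n-bk$ satisfies
$\P(T\le t)\ge\alpha$ and $\P(T>t-b)\ge(1-\alpha)/2$. Markov's inequality gives
$-3/\alpha\le t\le b+6/(1-\alpha)$, so \eqref{loc} holds again.

By \eqref{loc}, $\sqrt k=\sqrt{b^{-1}\ln n}+O(1)$, and substituting this back
into \eqref{loc} yields \eqref{kn}. For $p\ne1/2$, \eqref{loc} also says that
$u_k=z+O(k^{-1/2})$, so $x_k=\alpha+O(1/\sqrt{\ln n})$ by \eqref{normal}.

Next, apply Lemma~\ref{L3} at level $m:=k+1$ with $\delta=2^{-m/10}$. By
\eqref{loc}, $m^{-1}\ln(n/\delta)\to b+\frac1{10}\ln2$, so
$\P(S_m>\ln(n/\delta))\to0$ by the weak law of large numbers. Together with
\eqref{cross}, this gives for large $n$
\[
x_{k+2}\le\alpha+2^{-m/3}-\frac{1-\alpha-o(1)}{16}\,2^{-m/5}
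\le\alpha-\eps_{k+2}.
\]
Since also $x_k\ge\alpha+\eps_k$, Lemma~\ref{L1} shows that
\[
\P\bigl(F_n(\alpha)\notin\{k,k+1\}\bigr)
=\P(\bX_k<\alpha)+\P(\bX_{k+2}\ge\alpha)\le2\cdot2^{-k/3}.
\]
By \eqref{kn}, this is $O(n^{-c})$ for any $0<c<\ln2/(3b)$.\qed

\section{Proof of Theorem~\ref{T2}}\label{ST2}

Let $p\ne1/2$ and $\rho:=1-h/b$. Then $0<\rho<1$, because $h>0$ and
$b-h=(p-\frac12)\ln(p/q)>0$. The idea, as in \cite{js07}, is that the first
round reads about $b^{-1}\ln n$ bits, and the prefix of $\xi_1$ of this length
has probability about $n^{-h/b}$. One round should thus reduce $n$ strings to
about $n^\rho$.

To be precise, let $Y_n$ be the size of the group containing $\xi_1$ after the
first round, and set $Y_1:=1$.

\begin{lemma}\label{L4}
There is a constant $C$ such that $\E|\ln Y_n-\rho\ln n|\le C\sqrt{\ln n}$ for
all $n\ge1$.
\end{lemma}

We derive the theorem before proving the lemma. Let $Z_j$ be the size of the
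group containing $\xi_1$ after $j$ rounds, so that $Z_0=n$, and $Z_j=1$ exactly
when $j\ge D_n(\alpha)$. The number $F_n(\alpha)+1$ is the first $k$ with
$\bX_k<\alpha$, so it is a stopping time when the strings are read in parallel.
The unread bits are therefore independent of the past and have their original
distribution. It follows that $(Z_j)$ is a Markov chain, which moves from $m$
to a copy of $Y_m$.

Taking square roots, the usual variance-stabilizing transformation, makes the
error in each round bounded in mean. Put $R_j:=\sqrt{\ln Z_j}$ and
$\theta:=\sqrt\rho$. Since $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$, Lemma~\ref{L4}
gives
\[
\E\bigl|\sqrt{\ln Y_m}-\theta\sqrt{\ln m}\bigr|\le C/\theta
\]
for $m\ge2$, and the left side vanishes for $m=1$. Hence
$\E|R_{j+1}-\theta R_j|\le C/\theta$ for every $j$. Summing a geometric series,
\begin{equation}\label{ar}
\E\bigl|R_j-\theta^j\sqrt{\ln n}\bigr|\le K:=\frac{C}{\theta(1-\theta)}
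\qquad(j\ge0).
\end{equation}

Let $n\ge3$ and $d:=\ln\ln n/\ln(1/\rho)$, so that
$\theta^j\sqrt{\ln n}=\theta^{j-d}$. By \eqref{ar} and Markov's inequality,
$\P(D_n(\alpha)\le j)=\P(R_j=0)\le K\theta^{d-j}$. Thus, for $t>0$,
\[
\P(D_n(\alpha)\le d-t)\le K\theta^t.
\]
In the other direction, \eqref{ar} gives $\E R_{\lceil d\rceil}\le K+1$.
Splitting according to whether $Z_{\lceil d\rceil}$ exceeds an integer $M\ge2$,
we obtain
\[
\P\bigl(D_n(\alpha)>\lceil d\rceil+t\bigr)
\le\frac{K+1}{\sqrt{\ln M}}+\max_{m\le M}\P(D_m(\alpha)>t).
\]
Each $D_m(\alpha)$ is almost surely finite, because the strings are almost
surely distinct and each round reads at least one bit. Choosing first $M$ and
then $t$ large makes both bounds arbitrarily small, uniformly in $n$. Hence
$D_n(\alpha)-d=O_p(1)$, which is Theorem~\ref{T2}.

\begin{proof}[Proof of Lemma~\ref{L4}]
The case $n=1$ is trivial, and by adjusting $C$ we may assume that $n$ is
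large. Let $k\in\{k_n+1,k_n+2\}$, let $r$ be the prefix of $\xi_1$ of length
$k$, and put
\[
W_k:=N_r,\qquad Q:=P(r),\qquad\mu:=\max(1,nQ).
\]
Given $\xi_1$, we have $W_k-1\sim\Bi(n-1,Q)$. Hence $\E(W_k\mid\xi_1)\le2\mu$
and
\[
\E(W_k^{-1}\mid\xi_1)=\int_0^1(1-Q+Qs)^{n-1}\,ds
=\frac{1-(1-Q)^n}{nQ}\le\frac1\mu.
\]
By \eqref{log}, $\E|\ln W_k-\ln\mu|\le3$. Moreover, $\ln\mu$ is the positive
part of $\ln(nQ)$ and $\rho\ln n\ge0$, so
\[
|\ln\mu-\rho\ln n|\le|\ln(nQ)-\rho\ln n|\le|\ln Q+hk|+h\,|k-b^{-1}\ln n|.
\]
Now $-\ln Q$ is a sum of $k$ i.i.d.\ bounded variables with mean $h$, so the
first term on the right has expectation $O(\sqrt k)$. With \eqref{kn} we
conclude that
\[
\E|\ln W_k-\rho\ln n|=O(\sqrt{\ln n})\qquad\text{for }k=k_n+1,\ k_n+2.
\]
By Theorem~\ref{T1}, $Y_n$ equals one of these two variables $W_k$ outside an
event of probability $O(n^{-c})$. That event contributes only $O(n^{-c}\ln n)$
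to the expectation, since $1\le Y_n\le n$. Adding the three contributions
proves the lemma.
\end{proof}

\end{document}
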